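\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\save}{save}
\DeclareMathOperator{\ext}{ext}

\title{Degree-Ordered Colouring and the\\ Local Epsilon Version of Reed's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $\eps>0$ such that every graph can be coloured from any lists with $|L(v)|\ge(1-\eps)(\deg(v)+1)+\eps\,\omega(v)$, where $\omega(v)$ is the size of a largest clique containing $v$. This is the epsilon version of the local Reed conjecture of Kelly and Postle. They proved it under the additional hypothesis $|L(v)|\ge\omega(v)+\log^{10}\Delta$, which excludes vertices of small degree and vertices whose neighbourhood is nearly a clique. Our theorem has no additional hypothesis. It also gives the epsilon version of King's local conjecture for all graphs.

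The proof starts from the principle behind the colouring algorithm of Lakis, Lengler and Pittet for hyperbolic random graphs: sort the vertices into degree bands and let those of low degree wait. We show that the waiting vertices give their high-degree neighbours enough freedom to spare the lists of the waiting vertices in return. As a further consequence, the colouring can be computed deterministically in $\widetilde O(\log^3 n)$ LOCAL rounds.
\end{abstract}

\section{Introduction}

A greedy algorithm colours every graph of maximum degree $\Delta$ with $\Delta+1$ colours, while the clique number $\omega$ is a lower bound. Reed~\cite{Reed} conjectured that $\chi\le\lceil(\Delta+1+\omega)/2\rceil$. He proved the \emph{epsilon version} of this bound, namely $\chi\le\lceil(1-\eps)(\Delta+1)+\eps\omega\rceil$ for an absolute constant $\eps>0$.

Both $\Delta$ and $\omega$ can be determined by a tiny part of the graph, so it is natural to ask for local statements. Let $\omega(v)$ be the size of a largest clique containing $v$. King~\cite{King} conjectured that $\chi\le\max_v\lceil(\deg(v)+1+\omega(v))/2\rceil$. Kelly and Postle~\cite{KP1} went further and conjectured that every graph is colourable from any lists with
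\[
|L(v)|\ge\lceil(\deg(v)+1+\omega(v))/2\rceil\qquad\text{for all }v .
\]
They proved the epsilon version of their conjecture for large $\Delta$, provided that also $|L(v)|\ge\omega(v)+\log^{10}\Delta$ for all $v$. This proviso is global: one vertex of huge degree raises the requirement everywhere. For related local bounds, such a dependence on $\Delta$ is unavoidable~\cite{DJKP}. To our knowledge, it has remained open whether the epsilon version holds without it.

Graphs with widely varying degrees are also the subject of recent work by Lakis, Lengler and Pittet~\cite{LLP} on distributed colouring of hyperbolic random graphs. They observe that low-degree vertices which commit too early can exhaust the palette of their high-degree neighbours. Their algorithm therefore activates degree bands one after another, from the highest degrees downwards, and analyses the central clique separately. We carry this scheme over to arbitrary graphs.

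\textbf{Our contribution.} We prove the local epsilon version of Reed's conjecture in full. Following~\cite{KP1,KP2}, we write
\[
\gap(v):=\deg(v)+1-\omega(v),\qquad \save(v):=\deg(v)+1-|L(v)|.
\]
We call $G$ \emph{$L$-critical} if it is not $L$-colourable but all its proper induced subgraphs are.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ such that the following holds with $\eps:=1/(2C)$, for every graph $G$ on $n$ vertices and every list assignment $L$.
\begin{enumerate}
\item If $|L(v)|\ge(1-\eps)(\deg(v)+1)+\eps\,\omega(v)$ for all $v$, then $G$ is $L$-colourable.
\item If $G$ is $L$-critical, then $\sum_v\gap(v)\le C\sum_v\save(v)$.
\item Under the hypothesis of item 1, a deterministic LOCAL algorithm finds an $L$-colouring in $\widetilde O(\log^3n)$ rounds.
\end{enumerate}
\end{theorem}

With equal lists, item 1 gives $\chi\le\max_v\lceil(1-\eps)(\deg(v)+1)+\eps\omega(v)\rceil$, the epsilon version of King's conjecture. Table~\ref{tab:compare} compares the first two items with the earlier results.

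\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Statement} & \textbf{Previously required} & \textbf{Required here}\\
\midrule
Item 1 & $\Delta$ large and $|L(v)|\ge\omega(v)+\log^{10}\Delta$~\cite{KP1} & nothing\\
Item 2 & $k$ large, $|L(v)|=k-1$ and $\gap(v)\ge\log^{10}k$~\cite{KP2} & nothing\\
\bottomrule
\end{tabular}
\caption{Additional hypotheses, each imposed on all vertices $v$.}\label{tab:compare}
\end{table}

\textbf{Our improvement.} In~\cite{LLP}, a vertex that waits is charged one colour for every earlier neighbour. We cannot afford this, since our lists are smaller than the degrees. A random partial colouring does not help directly either. A vertex of degree $100$ is unlucky with constant probability, and a single neighbour may be shared by arbitrarily many such vertices.

Our remedy is to use the delay twice. A vertex $u$ with $t$ waiting neighbours has about $t$ available colours, whatever its other neighbours do. So it hits the list of a waiting neighbour $v$ with probability about $|L(v)|/t$. The factor $1/t$ cancels the number of vertices that depend on $u$, and $\Delta$ disappears from the analysis.

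\section{Roadmap of the analysis}

We partition the graph by repeatedly removing a largest clique, and call these cliques \emph{clusters}. The sum of all gaps is at most twice the number of edges between clusters. In a critical graph no vertex set can be coloured last, that is, after an arbitrary colouring of the rest. We show that such a set exists whenever the edges between clusters far outnumber $\sum_v\save(v)$. There are three kinds of these edges.

\textbf{Uneven edges.} One endpoint has many more neighbours outside its cluster than the other has in total. We colour the former kind of endpoint first and spare the lists of the latter, as described above.

\textbf{Band edges.} The endpoints have comparable degrees, which are much larger than their clusters. Many of these edges lie within a single degree band. There we find a subgraph with comparable degrees and no large clique, to which the theorem of Kelly and Postle applies.

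\textbf{Clique edges.} Both degrees are at most a constant times the size of the larger cluster. Here we create unevenness. Some clusters are kept almost whole, while only small pieces of the others are kept. In each large cluster, a few vertices go first. They have almost the whole cluster waiting for them, so they can spare the small pieces. The rest of the cluster follows, and the small pieces come last.

\section{Discussion and open problems}

Our $\eps$ is extremely small, and we have not tried to optimise it. The conjectures of Reed, King, and Kelly and Postle correspond to $\eps=1/2$ and are not settled by this paper. The algorithm uses large messages and exhaustive local search. It would be interesting to find a CONGEST algorithm with efficient local computation, as~\cite{LLP} does for hyperbolic random graphs.

\section{Further related work}

\paragraph{Reed's conjecture.} For large $\Delta$, Reed's constant was improved in~\cite{BPP,DP,HJK}, and Delcourt and Postle~\cite{DP} also treat the list chromatic number. Bamas and Esperet~\cite{BE} give a distributed version of Reed's theorem. These results are stated in terms of the global parameters $\Delta$ and $\omega$.

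\paragraph{Origin of the tools.} Colouring vertices with short lists late is also part of~\cite{KP1,KP2} and of the distributed algorithm in~\cite{HKNT}. Sets that can be coloured last are used in~\cite{ABBE,KP2,Postle}. Saving colours on a matching of non-edges, as in Lemma~\ref{lem:twins}, is a standard device~\cite{Reed,KP2}. Lemma~\ref{lem:spare} is proved with the counting method of Rosenfeld~\cite{Ros}, developed further by Wanless and Wood~\cite{WW}. Local recolouring as in Section~\ref{sec:dist} goes back to Panconesi and Srinivasan~\cite{PS}.

\section{Preliminaries}

\paragraph{Notation and terminology.} Graphs are finite and simple, and all colourings are proper. We write $\deg_A(v)$ for the number of neighbours of $v$ in $A$. For a function $f$ on vertices, we put $f(A):=\sum_{v\in A}f(v)$. A subscript on $\gap$ or $\save$ names the induced subgraph in which it is evaluated. A colour is \emph{available} at $v$ if it lies in $L(v)$ and no neighbour of $v$ has received it.

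A \emph{demand} is a function $s\colon V(G)\to\{1,2,\dots\}$. A non-empty set $A$ is \emph{reducible} if $G[A]$ is $L$-colourable for all lists with
\begin{equation}\label{eq:lists}
|L(v)|\ge\deg_A(v)+1-s(v)\qquad(v\in A).
\end{equation}
Whenever we prove that a set is reducible, the right-hand side will be positive, and we shorten the lists so that equality holds. In particular, $|L(v)|\le\deg_A(v)$.

We use the earlier theorem for a single degree band.

\begin{theorem}[Kelly and Postle {\cite[Theorem~1.7]{KP1}}]\label{thm:KP}
There are $\eps_0>0$ and $\Delta_0$ such that a graph of maximum degree $\Delta\ge\Delta_0$ is $L$-colourable if every vertex satisfies $\save(v)\le\eps_0\gap(v)$ and $|L(v)|\ge\omega(v)+\log^{10}\Delta$.
\end{theorem}

\subsection{Completing a clique}

In a clique, it is enough to save colours on average.

\begin{lemma}[Clique completion]\label{lem:clique}
Let $Q$ be a non-empty clique with a demand $s$, and let $B\ge1$. Suppose that every $u\in Q$ has a list of at least $|Q|-s(u)+g(u)$ colours, where $s(u)\le|Q|/4$ and $0\le g(u)\le B|Q|$. If $g(Q)\ge(4B+1)s(Q)$, then $Q$ is colourable from these lists.
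\end{lemma}

\begin{proof}
Let $D:=\{u:g(u)\ge s(u)\}$. Then $B|Q||D|\ge g(D)\ge g(Q)-s(Q)\ge4Bs(Q)$, so $|D|\ge4s(Q)/|Q|$. Hence $R:=\{u\notin D:s(u)>|D|\}$ has at most $s(Q)/|D|\le|Q|/4$ elements.

Colour greedily, first $R$, then $Q\setminus(R\cup D)$, then $D$. A vertex of $R$ has at least $3|Q|/4$ colours and fewer than $|Q|/4$ predecessors. A vertex of the second set has at least $|Q|-|D|$ colours and fewer than $|Q|-|D|$ predecessors. A vertex of $D$ has at least $|Q|$ colours.
\end{proof}

\subsection{The sparing tool}

Let $H$ be a graph with lists $L$ such that $\sigma(u):=|L(u)|-\deg_H(u)\ge1$ for all $u$. We are given finitely many \emph{targets} $X$, each with positive integers $h(X)$ and $m(X)$. For each vertex $u$ and target $X$, there is a weight $w(u,X)\in\{0,\dots,h(X)\}$ and a set $F(u,X)$ of colours. Put $t(u):=\sum_Xw(u,X)$. In a colouring, $u$ \emph{spares} $X$ if its colour is not in $F(u,X)$.

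\begin{lemma}[Sparing]\label{lem:spare}
There is an absolute constant $\theta\in(0,1/4)$, and for each $B\ge1$ a constant $k_0$, with the following property. Suppose that, whenever $w(u,X)>0$,
\begin{equation}\label{eq:spare}
|F(u,X)|\le0.99\,\sigma(u)\qquad\text{and}\qquad|F(u,X)|\,t(u)\le B\,m(X)\,\sigma(u).
\end{equation}
Then $H$ has an $L$-colouring in which every target $X$ satisfies
\[
\sum_{u\text{ spares }X}w(u,X)\ \ge\ \theta\Big(\sum_uw(u,X)-k_0h(X)-2\sqrt{m(X)h(X)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\rho:=0.99/0.995$. Choose $\theta$ such that $(e/\theta)^\theta\le\rho^{-1/8}$, and $k_0\ge8$ such that $B\sum_{k\ge k_0}k^2\rho^{k/2}\le0.005$.

For $y\in\{1,\dots,h(X)\}$, let $U_{X,y}:=\{u:w(u,X)\ge y\}$. Call this set \emph{large} if its size $k$ satisfies $k\ge k_0$ and $k^2\ge m(X)/y$. A \emph{flaw} is a pair $(X,T)$, where $T$ is a subset of size $\lceil(1-\theta)k\rceil$ of a large set $U_{X,y}$ of size $k$. The flaw \emph{occurs} in a partial colouring if every $u\in T$ has a colour from $F(u,X)$.

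Suppose that no flaw occurs in a colouring of $H$. Then at least a $\theta$-fraction of every large set $U_{X,y}$ spares $X$. The sets that are not large have total size at most
\[
\sum_{y=1}^{h(X)}\Big(k_0+\sqrt{m(X)/y}\Big)\le k_0h(X)+2\sqrt{m(X)h(X)}.
\]
Since $u$ lies in exactly $w(u,X)$ of the sets $U_{X,y}$, summing over $y$ gives the desired inequality.

It remains to find such a colouring. Let $N(Y)$ count the $L$-colourings of $H[Y]$ in which no flaw occurs, so $N(\emptyset)=1$. We prove by induction on $|Y|$ that
\begin{equation}\label{eq:count}
N(Y)\ge0.995\,\sigma(u)\,N(Y-u)\qquad\text{for all }u\in Y.
\end{equation}
The colourings counted by $N(Y-u)$ have at least $\sigma(u)N(Y-u)$ extensions to $u$ in total. If a flaw $(X,T)$ occurs in an extension, then $u\in T\subseteq Y$. By the induction hypothesis, applied $|T|-1$ times, the number of extensions in which this flaw occurs is at most
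\[
N(Y\setminus T)\prod_{z\in T}|F(z,X)|
\le N(Y-u)\,|F(u,X)|\prod_{z\in T-u}\frac{|F(z,X)|}{0.995\,\sigma(z)}
\le N(Y-u)\,|F(u,X)|\,\rho^{|T|-1}.
\]

A large set of size $k$ yields at most $(e/\theta)^{\theta k}\le\rho^{-k/8}$ flaws, each with $|T|-1\ge5k/8$. For fixed $X$, the sets $U_{X,y}$ are nested, so there is at most one of each size. If a large one of size $k$ contains $u$, then $m(X)\le yk^2\le w(u,X)k^2$. By~\eqref{eq:spare}, the number of extensions with a flaw is therefore at most
\[
N(Y-u)\sum_{X:\,w(u,X)>0}\ \sum_{k\ge k_0}\frac{B\,w(u,X)\,k^2\,\sigma(u)}{t(u)}\,\rho^{k/2}\le0.005\,\sigma(u)\,N(Y-u).
\]
This proves~\eqref{eq:count}, and hence $N(V(H))>0$.
\end{proof}

\section{Graphs without reducible sets}

In this section we prove the following statement and derive the first two items of Theorem~\ref{thm:main} from it.

\begin{theorem}[Total gap]\label{thm:gap}
There is an absolute constant $C\ge1$ such that every graph $G$ with a demand $s$ and without a reducible set satisfies $\gap(V(G))\le C\,s(V(G))$.
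\end{theorem}

We set
\[
b:=2000,\quad\gamma:=\frac1{200},\quad M:=\frac{4b^2}{\gamma},\quad\Lambda:=1001M,\quad q:=\frac1{100\Lambda},\quad\gamma':=\frac{q^2}{200}.
\]
Let $\theta$ and $k_0$ be given by Lemma~\ref{lem:spare} for $B=4\Lambda$. We then choose, in this order, a sufficiently small $\delta>0$, a sufficiently large $\Gamma$, and a sufficiently large $C$. All of these are absolute constants.

\subsection{Clusters and units}

Partition $V(G)$ into \emph{clusters} by repeatedly removing a largest clique of the remaining graph. Earlier clusters are at least as large as later ones. Let $K_v$ be the cluster of $v$, and let $\ext(v)$ count the neighbours of $v$ outside $K_v$. A \emph{cross edge} joins two different clusters. Let $W$ be the number of cross edges, and let $S:=s(V(G))\ge|V(G)|$.

Since $\omega(v)\ge|K_v|$, we have $\gap(v)\le\ext(v)$, and so $\gap(V(G))\le2W$. For a contradiction, we assume from now on that $G$ has no reducible set and that
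\begin{equation}\label{eq:W}
W>CS/2 .
\end{equation}
As $C$ is chosen last, any term of order $S$ below is an arbitrarily small fraction of $W$.

\subsubsection*{Three kinds of cross edges}

A vertex $v$ is \emph{loose} if $\deg(v)\ge M|K_v|$. A loose vertex has $\deg(v)\le2\ext(v)$. We classify the cross edges as follows.
\begin{itemize}
\item An edge is \emph{uneven} if it can be written as $uv$ with $\ext(u)\ge1000\deg(v)$.
\item A \emph{band edge} is not uneven and has two loose endpoints. The degrees of its endpoints differ by a factor less than $b$.
\item Every other cross edge is a \emph{clique edge}. We write it as $uv$ with $K_u$ earlier than $K_v$.
\end{itemize}
A clique edge $uv$ satisfies
\begin{equation}\label{eq:cliqueedge}
\deg(u),\,\deg(v)\le\Lambda|K_u|\qquad\text{and}\qquad\ext(u)<1000\deg(v).
\end{equation}
Indeed, one endpoint is not loose and so has degree less than $M|K_u|$. As the edge is not uneven, the other endpoint has degree at most $|K_u|+1000M|K_u|$.

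\subsubsection*{Units}

A cluster $K$ is \emph{sound} if $s(K)\le\delta^2|K|^2$. In that case $|K|\ge\delta^{-2}$, because $s(K)\ge|K|$. The \emph{core} of a sound cluster is $K':=\{v\in K:s(v)\le\delta|K|\}$. It satisfies
\begin{equation}\label{eq:core}
|K\setminus K'|\le\frac{s(K)}{\delta|K|}\le\delta|K| .
\end{equation}
Let $K'':=\{v\in K':\ext(v)\le|K|\}$. If $K$ is sound and $|K''|\ge|K|/2$, we split $K''$ into $1/q$ \emph{pieces} whose sizes differ by at most one. Each has between $q|K|/4$ and $q|K|+1$ vertices.

The \emph{units} are the pieces and the singletons formed by all other vertices. For a unit $X$, let $m(X)$ be the largest degree in $G$ of a vertex of $X$.

\begin{lemma}[Total degree of the units]\label{lem:units}
We have $\sum_Xm(X)\le7W$.
\end{lemma}

\begin{proof}
A piece of $K$ has $m(X)\le2|K|$, so the pieces contribute at most $2S/q$. If $K$ contains $j$ singletons, their total degree is at most $\ext(K)+j|K|$. If $K$ is not sound, then $j|K|\le s(K)/\delta^2$. If $K$ is sound, then $j\le2|K\setminus K''|$, and each $v\in K\setminus K''$ has $|K|\le\ext(v)+s(v)/\delta$. In both cases the singletons of $K$ contribute at most $3\ext(K)+2s(K)/\delta^2$. The total is at most $6W+2S/\delta^2+2S/q\le7W$ by~\eqref{eq:W}.
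\end{proof}

\subsection{Colouring hubs before units}

Uneven edges and clique edges lead to the same configuration. The set $A$ is the disjoint union of a set $P$ of \emph{hubs} and some \emph{waiting units}. Certain cross edges from hubs to waiting units are designated as \emph{links}. Let $w(u,X)$ count the links between $u$ and $X$, and put $t(u):=\sum_Xw(u,X)$ and $\lambda(X):=\sum_uw(u,X)$.

We call $X$ \emph{well linked} if $\lambda(X)\ge\gamma'm(X)+\Gamma s(X)$. For such a unit, the error term of Lemma~\ref{lem:spare} with $h(X)=|X|$ is small:
\begin{equation}\label{eq:error}
k_0|X|+2\sqrt{m(X)|X|}\le\frac{\theta}{400}\lambda(X).
\end{equation}
To see this, put $\mu:=\theta/400$. Then $2\sqrt{m(X)|X|}\le\mu\gamma'm(X)+|X|/(\mu\gamma')$. Moreover, $|X|\le s(X)$ and $\Gamma$ is large.

\begin{lemma}[Sparing the waiting units]\label{lem:hubs}
Suppose that all waiting units are well linked and that~\eqref{eq:lists} holds with equality. Let $E\subseteq P$, and put $\sigma(u):=|L(u)|-\deg_E(u)$ for $u\in E$. Assume that
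\begin{enumerate}
\item[(i)] every waiting unit $X$ has at least $\theta\lambda(X)/200$ links to $E$;
\item[(ii)] every $u\in E$ satisfies $\sigma(u)\ge1$ and $t(u)\le2\Lambda\sigma(u)$;
\item[(iii)] every link $uv$ with $u\in E$ satisfies $|L(v)|\le0.98\,\sigma(u)$.
\end{enumerate}
Then $G[E]$ has an $L$-colouring such that each of its extensions to $P$ extends further to $A$.
\end{lemma}

\begin{proof}
For $u\in E$ with $w(u,X)>0$, consider the $w(u,X)$ vertices of $X$ linked to $u$. Let $F(u,X)$ consist of the colours that lie in the lists of more than $99\%$ of them. By double counting, $|F(u,X)|$ is at most $1/0.99$ times the size of the longest of these lists. Thus $|F(u,X)|\le0.99\,\sigma(u)$ by (iii), and $|F(u,X)|\le2m(X)$. Together with (ii), this gives~\eqref{eq:spare} for $B=4\Lambda$.

Colour $G[E]$ by Lemma~\ref{lem:spare} with $h(X)=|X|$. By (i) and~\eqref{eq:error}, the hubs that spare $X$ have at least $\theta^2\lambda(X)/400$ links to $X$. For $v\in X$, let $g(v)$ count the links $uv$ with $u\in E$ for which the colour of $u$ is not in $L(v)$. A hub $u$ that spares $X$ contributes at least $w(u,X)/100$ to $g(X)$. Since $\Gamma$ is large,
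\[
g(X)\ge\frac{\theta^2\lambda(X)}{40000}\ge\Big(\frac{16}{q}+1\Big)s(X).
\]

Once $P$ is coloured, we process the waiting units in any order. When $X$ is reached, each $v\in X$ has at least $|X|-s(v)+g(v)$ available colours. If $X$ is a singleton, this number is positive. If $X$ is a piece of $K$, then $s(v)\le\delta|K|\le|X|/4$ and $g(v)\le\ext(v)\le|K|\le4|X|/q$. So Lemma~\ref{lem:clique} applies with $B=4/q$.
\end{proof}

\subsection{Uneven edges}

\begin{lemma}[Few uneven edges]\label{lem:uneven}
There are fewer than $W/3$ uneven edges.
\end{lemma}

\begin{proof}
Suppose not, and write every uneven edge as $uv$ with $\ext(u)\ge1000\deg(v)$. Declare each unit waiting independently with probability $1/2$, and let the vertices of the other units be hubs. The edge $uv$ is a link if $u$ is a hub and $v$ is in a waiting unit. This has probability $1/4$, so we may fix an outcome with at least $W/12$ links.

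Repeatedly delete, together with its links, any hub $u$ with fewer than $\gamma\ext(u)+2s(u)$ links and any waiting unit that is not well linked. By Lemma~\ref{lem:units} and~\eqref{eq:W}, the number of deleted links is at most
\[
2\gamma W+7\gamma'W+(\Gamma+2)S<W/12 .
\]
Hence the remaining hubs and waiting units form a non-empty set $A$.

Take lists with equality in~\eqref{eq:lists}, and let $E=P$ be the set of remaining hubs. Every hub has $\sigma(u)\ge t(u)+1-s(u)\ge t(u)/2\ge1$. Every link $uv$ satisfies
\[
|L(v)|\le\deg(v)\le\frac{\ext(u)}{1000}\le\frac{t(u)}{5}.
\]
So Lemma~\ref{lem:hubs} applies, and $A$ is reducible. This is a contradiction.
\end{proof}

\subsection{Band edges}

\begin{lemma}[Few band edges]\label{lem:band}
There are fewer than $W/3$ band edges.
\end{lemma}

\begin{proof}
Suppose not. For $j\ge0$, let the $j$th \emph{band} consist of the loose vertices with degree in $[b^j,b^{j+2})$. Every band edge lies within a band, and bands whose indices have the same parity are disjoint. Keep the bands of one parity, chosen such that they contain at least $W/6$ edges.

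Repeatedly delete any vertex $v$ with fewer than $\gamma\deg(v)+\Gamma s(v)$ remaining neighbours in its band. The loose vertices have total degree at most $4W$, so the bands lose at most $4\gamma W+\Gamma S<W/6$ edges. Hence some band, say the $j$th, retains a non-empty set $A$. Put $H:=G[A]$ and $D:=b^j$. The maximum degree $\Delta$ of $H$ satisfies $\Gamma\le\Delta\le b^2D$, and every $v\in A$ has $\deg_A(v)\ge\gamma D$.

Let $Q$ be a clique of $H$, and let $y\in Q$ lie in the earliest cluster that meets $Q$. All of $Q$ was still present when $K_y$ was removed. Therefore
\[
|Q|\le|K_y|\le\deg(y)/M\le\gamma D/4 .
\]
It follows that $\gap_H(v)\ge\frac34\deg_A(v)$, whereas $s(v)\le\deg_A(v)/\Gamma$. Since $\Gamma$ is large, lists satisfying~\eqref{eq:lists} have $\save_H(v)\le\eps_0\gap_H(v)$ and
\[
|L(v)|-\omega_H(v)\ge\gap_H(v)-s(v)\ge\frac{\deg_A(v)}2\ge\frac{\gamma\Delta}{2b^2}\ge\log^{10}\Delta .
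\]
By Theorem~\ref{thm:KP}, the set $A$ is reducible. This is a contradiction.
\end{proof}

\subsection{Clique edges}

We first deal with vertices that are adjacent to almost all of an earlier cluster. A \emph{near twin} of a sound cluster $K$ is a vertex $v$ in a later cluster with $\deg_K(v)>0.9|K|$ and $s(v)\le\delta|K|$.

\begin{lemma}[Few near twins]\label{lem:twins}
A sound cluster $K$ has fewer than $4s(K)/(\delta|K|)$ near twins.
\end{lemma}

\begin{proof}
Otherwise, take a set $Z$ of $j:=\lceil4s(K)/(\delta|K|)\rceil$ near twins. By the choice of $K$, no clique in $K\cup Z$ has more than $|K|$ vertices. A maximal family of disjoint non-adjacent pairs in $K\cup Z$ leaves a clique uncovered, so it has at least $j/2$ pairs. By~\eqref{eq:core}, at most $j/4$ of them meet $K\setminus K'$. Choose $\nu:=\lceil j/4\rceil$ pairs that avoid $K\setminus K'$. Then $s(K)/(\delta|K|)\le\nu\le2\delta|K|$.

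Let $A$ consist of $K'$ and these pairs, and let $Q$ be the set of unpaired vertices of $K'$. Then $|Q|\ge0.99|K|$, so each pair has at least $0.79|K|$ common neighbours in $Q$. Lists with equality in~\eqref{eq:lists} have between $0.89|K|$ and $1.01|K|$ colours.

We colour the pairs one at a time. When a pair is reached, each of its vertices has at least $0.88|K|$ available colours. If they have an available colour in common, both receive it. Otherwise, they have at least $1.76|K|$ available colours between them. By averaging, one of these is missing from the lists of at least a fraction $1-1.01/1.76>0.4$ of their common neighbours in $Q$. We give this colour to the vertex at which it is available, and any available colour to the other vertex.

For $u\in Q$, let $g(u)$ count the pairs that lie in the neighbourhood of $u$ but cost $u$ at most one colour. Then $g(u)\le\nu\le|Q|$ and $g(Q)\ge0.3|K|\nu\ge5s(Q)$. Each $u\in Q$ has at least $|Q|-s(u)+g(u)$ available colours, and $s(u)\le\delta|K|\le|Q|/4$. Lemma~\ref{lem:clique} with $B=1$ completes the colouring. So $A$ is reducible, a contradiction.
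\end{proof}

\begin{lemma}[Few clique edges]\label{lem:cliqueedges}
There are fewer than $W/3$ clique edges.
\end{lemma}

\begin{proof}
Suppose not. We construct a reducible set and colour it in three batches.

\textbf{Discarding edges.} Consider the clique edges $uv$. We discard those for which $K_u$ is not sound. By~\eqref{eq:cliqueedge}, there are at most $\Lambda S/\delta^2$ of them.

Next, we discard those with an endpoint $y$ such that $s(y)>\delta|K_u|$. Such a vertex has $\deg(y)\le\Lambda s(y)/\delta$, so this affects at most $\Lambda S/\delta$ edges.

Finally, we discard those for which $v$ is a near twin of $K_u$. By Lemma~\ref{lem:twins}, there are at most $4S/\delta$ of them. By~\eqref{eq:W}, at least $W/4$ edges remain. For each of them, $K_u$ is sound, $u$ is in its core, and $v$ has at most $0.9|K_u|$ neighbours in $K_u$.

\textbf{Choosing the links.} Select every cluster with probability $q$ and mark every unit with probability $q$, all independently. The marked units in unselected clusters are the waiting units. A remaining edge $uv$ is a link if
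\begin{itemize}
\item $K_u$ is selected and $v$ is in a waiting unit, and
\item at most $0.95|K_u|$ neighbours of $v$ lie in selected clusters or marked units.
\end{itemize}
The first event has probability $q^2(1-q)$. Condition on it. The vertex $v$ has at most $0.9|K_u|$ neighbours in $K_u$ and at most $q|K_u|\le0.01|K_u|$ neighbours in its own unit. Each of its at most $\Lambda|K_u|$ other neighbours lies in a selected cluster or a marked unit with probability at most $2q$. By Markov's inequality, with probability at least $1/2$ there are at most $4q\Lambda|K_u|=0.04|K_u|$ of these. We may therefore fix an outcome with at least $q^2W/16$ links.

Repeatedly delete, together with its links, any selected cluster $K$ with fewer than $\Gamma s(K)$ links and any waiting unit that is not well linked. This deletes at most $7\gamma'W+\Gamma S<q^2W/16$ links, so some links remain. Let $P$ be the union of the cores of the remaining selected clusters. Let $A$ consist of $P$ and the remaining waiting units, and take lists with equality in~\eqref{eq:lists}. Every link $uv$ satisfies
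\begin{equation}\label{eq:short}
|L(v)|\le\deg_A(v)\le0.95|K_u|\qquad\text{and}\qquad t(u)\le\Lambda|K_u|.
\end{equation}

\textbf{Electing the first batch.} In each core, sort the vertices with $t(u)\ge1$ into classes according to $\lfloor\log_2t(u)\rfloor$. Split each class into \emph{blocks} of size $100$ and at most one smaller block. Since $|K|\ge\delta^{-2}$, the core of $K$ contains at most $|K|/100+\log_2(\Lambda|K|)+1\le0.02|K|$ blocks.

We apply Lemma~\ref{lem:spare} to the edgeless graph on the blocks, with the waiting units as targets and $h(X)=|X|$. Every block $Y$ has the list $\{1,\dots,100\}$, and colour $i$ \emph{elects} the $i$th vertex of $Y$ if there is one. Let $w(Y,X):=\max_{u\in Y}w(u,X)$. Let $F(Y,X)$ consist of all colours except one that elects a vertex attaining this maximum.

If $w(Y,X)>0$, then some $u\in Y$ is linked to a vertex of $X$. By~\eqref{eq:cliqueedge},
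\[
\sum_{X'}w(Y,X')\le\sum_{z\in Y}t(z)\le200\,t(u)\le200\ext(u)\le2\cdot10^5\,m(X).
\]
So~\eqref{eq:spare} holds with $B=4\Lambda$. Let $E$ be the set of elected vertices in the resulting colouring. We have $\sum_Yw(Y,X)\ge\lambda(X)/100$. By~\eqref{eq:error}, every waiting unit $X$ thus has at least $\theta\lambda(X)/200$ links to $E$.

\textbf{Colouring the three batches.} For a remaining selected cluster $K$, let $Q_K:=K'\setminus E$. Then $|Q_K|\ge(0.98-\delta)|K|$. Hence every $u\in E\cap K$ has
\[
\sigma(u)=|L(u)|-\deg_E(u)\ge|Q_K|+1-s(u)\ge0.97|K|.
\]
Together with~\eqref{eq:short}, this verifies the hypotheses of Lemma~\ref{lem:hubs}. We colour $E$ as in that lemma.

Next, we colour the cliques $Q_K$ in any order. The waiting units are still uncoloured, so every $u\in Q_K$ has at least $|Q_K|-s(u)+t(u)$ available colours. In a block of size $100$, the elected vertex has at most half of the links. There is at most one smaller block per class, so the vertices elected from such blocks of $K$ have at most $4\Lambda|K|$ links in total. Therefore
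\[
t(Q_K)\ge\Gamma s(K)/2-4\Lambda|K|\ge(8\Lambda+1)\,s(K).
\]
Also $t(u)\le2\Lambda|Q_K|$ and $s(u)\le|Q_K|/4$ for $u\in Q_K$. So Lemma~\ref{lem:clique} applies with $g=t$ and $B=2\Lambda$.

Now $P$ is coloured, and Lemma~\ref{lem:hubs} extends the colouring to the waiting units. Thus $A$ is reducible, a contradiction.
\end{proof}

\subsection{Proof of the local colouring theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Under assumption~\eqref{eq:W}, Lemmas~\ref{lem:uneven}, \ref{lem:band} and~\ref{lem:cliqueedges} show that there are fewer than $W$ cross edges, which is absurd. Hence $\gap(V(G))\le2W\le CS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 1 and 2]
Let $G$ be $L$-critical. Every vertex has $\save(v)\ge1$, since otherwise a colouring of $G-v$ extends to $v$. So $s:=\save$ is a demand. For any non-empty set $A$, the graph $G-A$ has an $L$-colouring. It leaves at least $\deg_A(v)+1-s(v)$ colours available at each $v\in A$, and it does not extend to $A$. Hence no set is reducible, and Theorem~\ref{thm:gap} gives item 2.

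The hypothesis of item 1 says that $\save(v)\le\eps\gap(v)$ for all $v$. It passes to induced subgraphs, because deleting a neighbour of $v$ lowers $\save(v)$ by one and $\gap(v)$ by at most one. If $G$ were not $L$-colourable, it would contain an $L$-critical induced subgraph $H$. By item 2,
\[
0<\save_H(V(H))\le\eps\gap_H(V(H))\le\tfrac12\save_H(V(H)),
\]
a contradiction.
\end{proof}

\section{Distributed colouring}\label{sec:dist}

In the LOCAL model, the vertices exchange messages of arbitrary size with their neighbours in synchronous rounds. Each vertex knows $n$, its list, and a unique identifier of $O(\log n)$ bits. The notation $\widetilde O$ hides factors polynomial in $\log\log n$. Throughout this section, $L$ satisfies the hypothesis of item 1.

Call a set $A$ \emph{free} in $G$ if every partial $L$-colouring of $G-A$ extends to $A$. The union of free sets $A_1$ and $A_2$ is free: colour $A_1$, uncolour $A_1\cap A_2$, and colour $A_2$. Let $r:=\lfloor2\log_2n\rfloor+1$, and let $N_j(v)$ be the set of vertices within distance $j$ of $v$ in $G$.

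\begin{lemma}[Recolouring radius]\label{lem:radius}
Every vertex $v$ lies in a free set $A_v\subseteq N_r(v)$.
\end{lemma}

\begin{proof}
Let $A_v$ be the largest free subset of $N_r(v)$, and suppose that $v\notin A_v$. Put $G':=G-A_v$ and $V_j:=N_j(v)\setminus A_v$. No non-empty set $Z\subseteq V_r$ is free in $G'$. Otherwise $A_v\cup Z$ would be free in $G$, as we could colour $Z$ first and $A_v$ afterwards. It follows that $s:=\save_{G'}$ is at least one on $V_r$, and that no subset of $V_r$ is reducible for this demand.

Let $1\le j\le r$. Every $y\in V_{j-1}$ has all its neighbours from $G'$ in $V_j$. Since $G'$ inherits the hypothesis of item 1, we get $\gap_{G[V_j]}(y)=\gap_{G'}(y)\ge2Cs(y)$. Theorem~\ref{thm:gap} for $G[V_j]$ now gives $2Cs(V_{j-1})\le Cs(V_j)$. Hence $s(V_r)\ge2^rs(v)>n^2$. This is impossible, because $s(y)\le n$ for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
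Ghaffari and Grunau~\cite{GG} give a deterministic $\widetilde O(\log^2n)$-round LOCAL algorithm for network decomposition. It partitions any graph into parts of diameter $O(\log n)$ and arranges the parts in $O(\log n)$ classes, such that parts of the same class are non-adjacent. We run it on the power graph $G^{2r+2}$, which takes $\widetilde O(\log^3n)$ rounds in $G$.

We then process the classes one after another. Each part $Y$ of the current class gathers its $(r+1)$-neighbourhood in $O(\log^2n)$ rounds. It computes the free set $\bigcup_{v\in Y}A_v$ by exhaustive search, erases the colours on this set, and colours the whole set consistently with its coloured neighbours.

The sets of different parts in the same class are disjoint and non-adjacent, so the colouring stays proper. A coloured vertex is still coloured after each step, and by Lemma~\ref{lem:radius} every vertex is coloured once its own part has been processed. This stage takes $O(\log^3n)$ rounds.
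\end{proof}

\end{document}
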